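\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
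\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bs}{\backslash}
\newcommand{\defi}[1]{\textsf{\textbf{#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{Typical congruence covers outside type $A_1$ \\ are not determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every congruence cover of an arithmetic locally symmetric manifold, not of type $A_1$, is isospectral to a large number of pairwise nonhomeomorphic covers. The result is unconditional for closed hyperbolic manifolds defined over real quadratic fields in every dimension $n\geq 4$, and for all finite covers of many manifolds of higher rank. Over arbitrary number fields it follows from the generalized Riemann hypothesis.
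\end{abstract}

\maketitle

\subsection*{Introduction}

Kac's question \cite{Kac}, whether the shape of a drum can be heard, has a negative answer for closed manifolds. Milnor \cite{Milnor} found two flat tori with the same Laplace spectrum. Vign\'eras \cite{Vigneras} obtained hyperbolic examples from quaternion orders, and Sunada \cite{Sunada} gave a general construction by means of finite covers. Linowitz and Voight \cite{LV} showed that the examples of Vign\'eras begin at small volume in dimensions $2$ and $3$. For other symmetric spaces, isospectral quotients were produced by Spatzier \cite{Spatzier}, in arbitrarily large families by McReynolds \cite{McReynolds}, and in families of superpolynomial size by Belolipetsky and Linowitz \cite{BL}.

All of these manifolds are specially constructed. They do not tell us whether the spectrum \emph{usually} determines the manifold. For hyperbolic surfaces it does: Wolpert \cite{Wolpert} proved that the exceptions lie in a proper analytic subset of Teichm\"uller space. There are also positive results for certain congruence manifolds of dimensions $2$ and $3$; see Katz and McReynolds \cite{KM}. In combinatorics the opposite behavior is known, for by a theorem of Schwenk \cite{Schwenk} almost every tree shares its spectrum with another tree.

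Irreducible locally symmetric manifolds of dimension at least $3$ have no moduli, so the meaning of ``usually'' is a matter of counting by volume. In this article we carry out the count for the congruence covers of a fixed arithmetic manifold. Once the quaternionic case is set aside, these covers behave like trees.

\subsection*{Congruence covers}

Let $G$ be a simply connected, absolutely almost simple algebraic group over a number field $F$. Suppose that $G_\infty=G(F\otimes\R)$ is noncompact, and let $X$ be its symmetric space, with the metric given by the Killing form. Let $\Gamma\leq G(F)$ be a congruence subgroup which contains the center of $G(F)$ and is torsion free modulo the center, and put $M=\Gamma\bs X$. Every commensurability class of irreducible arithmetic manifolds contains such an $M$. We write $\calC(x)$ for the set of isometry classes of congruence covers of $M$ of degree at most $x$.

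Two covers $\Gamma_1\bs X$ and $\Gamma_2\bs X$ are \defi{representation equivalent} if $L^2(\Gamma_1\bs G_\infty)$ and $L^2(\Gamma_2\bs G_\infty)$ are isomorphic as unitary representations of $G_\infty$. Their Laplacians on $p$-forms are then unitarily equivalent for every $p$. By an \defi{isospectral family} we mean a set of representation equivalent manifolds whose fundamental groups are pairwise nonisomorphic.

One step of the proof needs primes in arithmetic progressions that split in a given field. Let $E$ be the smallest Galois extension of $\Q$ which contains $F$ and over which $G$ is an inner form. We use the following hypothesis.
\begin{enumerate}
\item[(H)] Either $\Gal(E/\Q)$ has an abelian subgroup of index at most $4$, or the generalized Riemann hypothesis holds for Dedekind zeta functions.
\end{enumerate}

Our main result is the following.

\begin{thma}
Suppose that $G$ is not of type $A_1$ and that \textup{(H)} holds. There is a constant $\kappa>0$ such that, for all large $x$, all but a proportion
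\[ x^{-\kappa\log x/\log\log x} \]
of the manifolds in $\calC(x)$ belong to an isospectral family in $\calC(x)$ with at least $x^{\kappa/\log\log x}$ members.
\end{thma}

In particular, the covers that are determined by their spectrum have density zero, and the number of distinct spectra is $o(|\calC(x)|)$. The groups of type $A_1$ give the quotients of products of hyperbolic planes and $3$-spaces studied in \cite{Vigneras,LV}. Theorem A concerns all other symmetric spaces of noncompact type that have irreducible quotients.

\subsection*{Hyperbolic manifolds and higher rank}

Hypothesis (H) is satisfied in the most familiar cases. When the congruence kernel is trivial, the word ``congruence'' can also be dropped.

\begin{thmb}
Let $f$ be a nondegenerate quadratic form over a real quadratic field which is definite at one real place.
\begin{enumerate}
\item[\textup{(a)}] If $f$ has signature $(n,1)$ at the other place, with $n\geq4$, and $G=\Spin(f)$, then $M$ is a closed hyperbolic $n$-manifold and the conclusion of Theorem A holds unconditionally.
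\item[\textup{(b)}] Suppose that $G=\Spin(f)$, where $f$ has at least $8$ variables and Witt index at least $2$ at the other place, or that $G=\SL_m$ over $\Q$ with $m\geq3$. Then the conclusion of Theorem A holds unconditionally, with $\calC(x)$ the set of isometry classes of all connected covers of $M$ of degree at most $x$.
\end{enumerate}
\end{thmb}

\subsection*{The exceptional covers}

Let $\Phi$ be the absolute root system of $G$ and $l$ its rank, and put
\[ R=\frac{|\Phi^+|}{l},\qquad \rho=\sqrt{R(R+1)}-R,\qquad \gamma=\frac{\rho^2}{4R^2}. \]
Goldfeld, Lubotzky, and Pyber \cite{GLP} and Lubotzky and Nikolov \cite{LN} proved that, under (H), the group $\Gamma$ has $x^{(\gamma+o(1))\log x/\log\log x}$ congruence subgroups of index at most $x$. We prove that the exceptions to Theorem A grow with a strictly smaller exponent. This needs no hypothesis on $F$.

\begin{thmc}
Suppose that $G$ is not of type $A_1$. There are constants $\delta,\kappa>0$ such that, for all large $x$, at most
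\[ x^{(\gamma-\delta)\log x/\log\log x} \]
manifolds in $\calC(x)$ fail to belong to an isospectral family in $\calC(x)$ with at least $x^{\kappa/\log\log x}$ members.
\end{thmc}

\subsection*{Summary}

Schwenk's proof finds in almost every tree a limb that can be exchanged without changing the spectrum. Here the role of the limb is played by a place $v$ at which the covering group lies between an Iwahori subgroup and its pro-unipotent radical. At such a place the Weyl group can be applied to the torus part of the group, and this does not change the spectrum. The main work is to show that a typical congruence subgroup has many such places, and that its torus part has few symmetries (Theorem \ref{thm:typical}).

For subgroups of $\GL_2(\F_p)$, exchanging the two diagonal characters is a known source of almost conjugate subgroups; see de Smit \cite{deSmit} and Sutherland \cite{Sutherland}. Our reduction to abelian groups follows the plan of \cite{GLP,LN}, we use the extremal theorem of \cite{GLP} for abelian groups, and the lower bound in Section 5 is their construction. Those papers determine the number of subgroups, and their reductions modify the subgroup being counted. We need exact information about the subgroup itself, and so we prove a stability version of their upper bound.

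Section 1 fixes notation and controls isomorphisms between covers. Section 2 introduces the Weyl twist. Section 3 contains the results on finite groups. In Section 4 we describe a typical subgroup and prove Theorem C, and in Section 5 we prove Theorems A and B.

Several questions remain. We prove nothing about typical covers in type $A_1$ (see Remark \ref{rmk:A1}), nor about noncongruence covers of hyperbolic manifolds. We have not removed (H), which is also the hypothesis for the lower bound in \cite{LN}. Finally, one would like to count across all commensurability classes at once, where fields of large degree enter.

\section{Congruence covers and their fundamental groups}

In this section we describe congruence covers adelically and show that few covers of a certain shape can be isomorphic. From now on $G$ is not of type $A_1$, so $l\geq2$.

\subsection*{Notation}

Let $d=[F:\Q]$, let $Z$ be the center of $G$, let $W$ be the Weyl group of $\Phi$, and let $\bG=\Res_{F/\Q}G$. Let $K$ be the closure of $\Gamma$ in the finite adelic points of $G$. By strong approximation, the congruence covers of $M$ are the manifolds
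\[ M_H=\Gamma_H\bs X,\qquad \Gamma_H=G(F)\cap H, \]
where $H\leq K$ is an open subgroup containing $Z(F)$. The group $\Gamma_H$ is dense in $H$, and the degree of $M_H$ is $[K:H]$.

Embed $\bG$ in $\GL_N$ so that $K$ preserves the standard lattice, and let $K(n)$ be the kernel of reduction modulo $n$. Choose a finite set $S$ of rational primes such that, for $p\notin S$, the prime $p$ is unramified in $F$ and $\bG$ has semisimple reduction at $p$, and such that
\[ K=K_S\times\prod_{p\notin S}K_p,\qquad K_p=\bG(\Z_p)=\prod_{v\mid p}K_v. \]
We assume that $S$ contains all primes up to a sufficiently large bound depending on $\bG$. All places $v$ below lie over primes outside $S$. All constants depend only on $F$, $G$, $K$ and these choices.

The \defi{rank} of a finite or profinite group is the least $r$ such that every closed subgroup is generated by $r$ elements. We use two standard facts \cite[Proposition 6.1.1 and Window 2]{LS}. There are constants $C$ and $D$ for which:
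\begin{enumerate}
\item[(F1)] every open subgroup of $K$ of index at most $x\geq2$ contains some $K(n)$ with $n\leq x^C$;
\item[(F2)] the group $K_S$ and all of the groups $K_p$ have rank at most $D$.
\end{enumerate}

Put
\[ \lambda=\frac{\log x}{\log\log x},\qquad \Lambda=\lambda\log x. \]
An integer of size $x^{O(1)}$ has $O(\lambda)$ prime factors, and $\exp(O(\lambda))=x^{o(1)}$. We call a quantity \defi{negligible} if it is at most $\exp(o(\Lambda))$. Both $x^{O(1)}$ and $\exp(O(\lambda^2))$ are negligible.

\subsection*{Iwahori subgroups}

Let $k_v$ be the residue field at $v$, of cardinality $q_v$. An \defi{Iwahori subgroup} $B_v\leq K_v$ is the preimage of a Borel subgroup of $G(k_v)$. Let $U_v$ be the preimage of its unipotent radical. Then $T_v=B_v/U_v$ is the group of $k_v$-points of a torus of dimension $l$, and has rank at most $l$. The relative Weyl group $W_v\leq W$ acts faithfully on this torus, by automorphisms defined over $k_v$ that fix the center of $G$. We have
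\begin{equation}\label{eq:sizes}
q_v^{Rl}\leq[K_v:B_v]\leq|W|\,q_v^{Rl},\qquad |T_v|\leq(q_v+1)^l.
\end{equation}

The normalizer of $U_v$ in $G(F_v)$ is $B_v$. The normalizer of $B_v$ in the adjoint group $G_{\ad}(F_v)$ is an extension of a finite group $\Omega_v$ by the Iwahori subgroup of $G_{\ad}(F_v)$, and the latter acts trivially on $T_v$. The group $\Omega_v$ is the subgroup of the fundamental group of $G_{\ad}$ fixed by Frobenius \cite[\S\S2.5, 3.5]{Tits}. We have
\begin{equation}\label{eq:WOmega}
|W_v|\geq2|\Omega_v|.
\end{equation}
Indeed, in split type $A_l$ the two orders are $(l+1)!$ and $l+1$, and in type ${}^2A_2$ they are $2$ and $1$. In every other case $|W_v|\geq8$ and $|\Omega_v|\leq4$.

For a finite set $V$ of places, with an Iwahori subgroup chosen at each, we write $K_V,B_V,U_V,T_V,W_V$ for the products over $v\in V$, and we write $K=K_V\times K^V$.

\begin{defn}
An open subgroup $H\leq K$ is \defi{of Borel type} at $V$ if $U_V\leq H\leq B_V\times K^V$. Its \defi{torus part} is then
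\[ A_V(H)=(H\cap B_V)/U_V\leq T_V. \]
\end{defn}

\subsection*{Isomorphisms}

Let $k$ be the index of $G_{\ad}(F)$ in the group $\Aut(\bG)(\Q)$ of $\Q$-automorphisms of $\bG$. It is finite.

\begin{lem}\label{lem:iso}
Fix $V$ and $B_V$. Consider a collection of subgroups $H\geq Z(F)$ of Borel type at $V$ for which the groups $\pi_1(M_H)$ are all isomorphic. Then $A_V(H)$ takes at most $k\prod_{v\in V}|\Omega_v|$ values on the collection.
\end{lem}

\begin{proof}
Let $H,H'$ be in the collection. By strong rigidity \cite{Mostow,Prasad,Margulis}, an isomorphism $\Gamma_H/Z(F)\to\Gamma_{H'}/Z(F)$ is induced by an automorphism of the Lie algebra of isometries of $X$. By Borel density, the $\Q$-algebra spanned by either lattice in the adjoint action is $\End_F(\Lie G)$. We therefore get a $\Q$-algebra automorphism of $\End_F(\Lie G)$ carrying $\Ad\Gamma_H$ to $\Ad\Gamma_{H'}$. It preserves their common Zariski closure, so it comes from some $\alpha\in\Aut(\bG)(\Q)$. Both lattices contain $Z(F)$, hence $\alpha(\Gamma_H)=\Gamma_{H'}$, and $\alpha(H)=H'$ on taking closures. So the collection falls into at most $k$ classes under conjugation by $G_{\ad}(F)$.

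Suppose now that $H'=gHg^{-1}$ with $g\in G_{\ad}(F)$. For $v\in V$ over $p$, the group $U_v$ is the unique Sylow pro-$p$ subgroup of both $H\cap G(F_v)$ and $H'\cap G(F_v)$. Thus $g$ normalizes $U_v$ and $B_v$. It acts on $T_V$ through $\prod_v\Omega_v$, and it carries $A_V(H)$ to $A_V(H')$.
\end{proof}

\section{Isospectrality and Weyl twists}

We now attach an isospectral family to each subgroup of Borel type. Let $H\geq Z(F)$ be of Borel type at $V$, so that $H/U_V$ is a subgroup of $T_V\times K^V$. For $w\in W_V$ we define the \defi{Weyl twist} $H^w\geq U_V$ by
\[ H^w/U_V=(w\times\mathrm{id})(H/U_V). \]
This is again an open subgroup of Borel type at $V$, with the same index as $H$. It contains $Z(F)$, and its torus part is $wA_V(H)$.

\begin{prop}\label{prop:twist}
The manifolds $M_H$ and $M_{H^w}$ are representation equivalent.
\end{prop}

\begin{proof}
The space $\C[K_V/U_V]$ is a module for $K_V\times T_V$. Its isotypic components under $T_V$ are the principal series representations $I(\chi)$ of $\prod_{v\in V}G(k_v)$, where $\chi$ runs over the characters of $T_V$. Mackey's formula and the Bruhat decomposition give
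\[ \langle I(\chi),I(\chi')\rangle=\#\{u\in W_V:u\chi=\chi'\}, \]
and so $I(\chi)\cong I(w\chi)$. Hence there is a $K_V$-linear automorphism $\theta$ of $\C[K_V/U_V]$ with $\theta(\phi\cdot t)=\theta(\phi)\cdot w(t)$ for all $t\in T_V$.

Let $\overline{K^V}$ be the quotient of $K^V$ by an open normal subgroup contained in $H$. The $K$-module $\C[K/H]$ is the space of invariants of $H/U_V$ acting on the right on
\[ \C[K_V/U_V]\otimes\C[\overline{K^V}]. \]
The map $\theta\otimes1$ carries it onto the invariants of $H^w/U_V$. Thus $\C[K/H]\cong\C[K/H^w]$. Restricting to $\Gamma$ and inducing to $G_\infty$, as in Sunada's method \cite{Sunada}, we obtain $L^2(\Gamma_H\bs G_\infty)\cong L^2(\Gamma_{H^w}\bs G_\infty)$.
\end{proof}

\begin{cor}\label{cor:family}
The manifold $M_H$ belongs to an isospectral family of congruence covers of the same degree with at least
\[ \frac{2^{|V|}}{k\,|\Stab_{W_V}A_V(H)|} \]
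members.
\end{cor}

\begin{proof}
The twists of $H$ have $|W_V|/|\Stab_{W_V}A_V(H)|$ different torus parts. Apply Lemma \ref{lem:iso} and \eqref{eq:WOmega}.
\end{proof}

\begin{rmk}\label{rmk:A1}
In type $A_1$ we have $|W_v|=|\Omega_v|=2$, and the reflection in $W_v$ is induced by the Atkin--Lehner element. The twists of $H$ are then everywhere locally conjugate to $H$, so we are back in the situation of Vign\'eras, and the factor $2^{|V|}$ is lost.
\end{rmk}

\section{Subgroups of finite groups}

In this section we collect the counting tools, and we show that Borel subgroups are the only subgroups of $\bG(\F_p)$ that achieve the best ratio of index to torus part.

\subsection*{Abelian groups}

We begin with a lemma that lets us ignore small kernels and small quotients.

\begin{lem}\label{lem:lift}
Let $\calA$ be a finite abelian group of rank at most $r$.
\begin{enumerate}
\item[\textup{(a)}] If $f$ is a homomorphism on $\calA$ with kernel of order $m$, then at most $m^{2r}$ subgroups of $\calA$ have a given image under $f$.
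\item[\textup{(b)}] If $\calA$ is normal of index $m$ in a group $Q$, then at most $|\calA|\,m^{r+\log_2m}$ subgroups of $Q$ have a given intersection with $\calA$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose the intersection with $\ker f$, and then lifts of $r$ generators of the image.

For (b), there are at most $m^{\log_2m}$ choices for the image $\Delta$ in $Q/\calA$. The subgroups with image $\Delta$ and intersection $A$, if there are any, correspond to the cocycles in $Z^1(\Delta,\calA/A)$. So it suffices to show that $|H^1(\Delta,\mathcal M)|\leq|\Delta|^r$ for every finite module $\mathcal M$ of rank at most $r$. If $\Delta$ has prime order, then $H^1(\Delta,\mathcal M)$ is a subquotient of $\mathcal M$ killed by $|\Delta|$, and the bound holds. It follows for groups of prime power order by inflation and restriction, and in general by restriction to Sylow subgroups.
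\end{proof}

The following is \cite[Theorem 5]{GLP}, as restated in the introduction of \cite{LN}.

\begin{thm}[Goldfeld--Lubotzky--Pyber]\label{thm:GLP}
Fix $b\geq1$. Let $T$ be a product of finite cyclic groups in which no order is repeated more than $b$ times. Then the number of subgroups $A\leq T$ with $|T|^R[T:A]\leq y$ is at most
\[ \exp\bigl((\gamma+o(1))(\log y)^2/\log\log y\bigr) \]
as $y\to\infty$, uniformly in $T$.
\end{thm}

\begin{cor}\label{cor:tori}
The same bound holds when $T=\prod_p\bT_p(\F_p)$, where $p$ runs over a finite set of primes and each $\bT_p$ is a torus over $\F_p$ of dimension at most $dl$.
\end{cor}

\begin{proof}
We may assume that $|T|\leq y$ and that no $\bT_p$ is trivial, so there are $O(\log y/\log\log y)$ primes. Frobenius acts on the character lattice of $\bT_p$ by an element of finite order, and there are finitely many such elements up to conjugacy. Hence $\bT_p$ has an isogeny of bounded degree onto a product of tori whose groups of points are cyclic, of orders given by the values at $p$ of cyclotomic polynomials of degree at most $dl$.

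We obtain a homomorphism $f:T\to T^*$ with $|T^*|=|T|$ and $|\ker f|=y^{o(1)}$, where $T^*$ is a product of cyclic groups whose orders repeat a bounded number of times. Since $[T^*:f(A)]\leq y^{o(1)}[T:A]$, the result follows from Theorem \ref{thm:GLP} and Lemma \ref{lem:lift}(a).
\end{proof}

\subsection*{Algebraic subgroups}

For parabolic subgroups, the next inequality and its equality case are in \cite[\S3]{LN}.

\begin{lem}\label{lem:codim}
Work over an algebraically closed field, and let $\bH$ be a closed connected subgroup of a product $G^d$ of $d$ copies of $G$. Let $z$ be the dimension of a maximal torus of the radical of $\bH$. Then $\codim\bH\geq Rz$. If equality holds, then $\bH$ is a product of $d$ groups, each of which is $G$ or a Borel subgroup of $G$.
\end{lem}

\begin{proof}
Let $\bD$ be a maximal torus of the radical. Choose a Borel subgroup of $G^d$ containing the radical, and in it a maximal torus containing $\bD$. Let $\Psi$ be the resulting root system of $G^d$. Let $\bL$ be the centralizer of $\bD$ in $G^d$; its root system $\Psi_0$ consists of the roots trivial on $\bD$.

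The torus $\bD$ is central modulo the unipotent radical $R_u(\bH)$. So the nonzero weight spaces of $\bD$ on $\Lie\bH$ lie in $\Lie R_u(\bH)$, and hence in the sum of the root spaces of $\Psi^+\smallsetminus\Psi_0$. It follows that
\begin{equation}\label{eq:codim}
\codim\bH\geq|\Psi^+|-|\Psi_0^+|=Rdl-|\Psi_0^+|.
\end{equation}
If equality holds here, then $\bH$ contains $\bL$, and $R_u(\bH)$ contains the root groups of $\Psi^+\smallsetminus\Psi_0$. In that case $\bH$ is parabolic with Levi subgroup $\bL$.

For an irreducible root system, the number of positive roots divided by the rank is half the Coxeter number. Each irreducible component of $\Psi_0$ corresponds to a connected subdiagram of the Dynkin diagram of $\Phi$. A proper subdiagram has a highest root of smaller height, and so has a smaller Coxeter number. Therefore
\[ |\Psi_0^+|\leq R\rk\Psi_0\leq R(dl-z), \]
and the first inequality is strict unless $\Psi_0$ is a union of components of $\Psi$. Together with \eqref{eq:codim}, this proves the lemma.
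\end{proof}

\subsection*{Subgroups modulo $p$}

For $Y\leq\GL_N(\F_p)$, let $Y^+$ be the subgroup generated by the elements of order $p$. Let $\bN$ be the algebraic group generated by the one-parameter groups $t\mapsto u^t$, for $u\in Y$ of order $p$. Nori \cite[Theorems B and C, Remark 3.6]{Nori} proved the following for $p$ large in terms of $N$. We have $Y^+=\bN(\F_p)^+$, and this group has index at most $2^{N-1}$ in $\bN(\F_p)$. Moreover there is an abelian subgroup $A_0\leq Y$ such that $A_0Y^+$ has index in $Y$ bounded in terms of $N$.

\begin{prop}\label{prop:local}
There is a constant $J$ with the following property. Let $p\notin S$ and $Y\leq\bG(\F_p)$. Then there are an abelian normal subgroup $A\leq Y/Y^+$ of index at most $J$, a torus $\bT$ over $\F_p$ of dimension $z\leq dl$, a homomorphism $A\to\bT(\F_p)$ with kernel of order at most $J$, and a number $s\in\frac12\Z_{\geq0}$, such that
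\begin{equation}\label{eq:local}
[\bG(\F_p):Y]\,|A|\geq J^{-1}p^{(R+1)z+s}.
\end{equation}
If $s=0$, then there are a set $V_p$ of places over $p$ and Iwahori subgroups $B_v$ such that the preimage of $Y^+$ in $K_p$ is $U_{V_p}\times\prod_{v\notin V_p}K_v$, and the preimage of $Y$ lies in $B_{V_p}\times\prod_{v\notin V_p}K_v$.
\end{prop}

\begin{proof}
The group $\bG$ is defined by equations of bounded degree and $p$ is large, so $\bN\leq\bG$. We may take $A_0$ of order prime to $p$. Then the units of the algebra spanned by $A_0$ form a torus over $\F_p$. Intersect this torus with $\bG$ and with the normalizer of $\bN$, and let $\bD_0$ be the reduced identity component of the intersection.

The group $\bN$ is a product of at most $2N^2$ of its defining one-parameter groups. Hence it and its normalizer are cut out by equations of bounded degree. By B\'ezout's theorem the intersection above has a bounded number of components. It contains $A_0$, so $A_1=A_0\cap\bD_0(\F_p)$ has bounded index in $A_0$.

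Let $A$ be the normal core of $A_1Y^+/Y^+$ in $Y/Y^+$. Put $\bH=\bN\bD_0$ and $\bT=\bH/\bN$. The natural map $A\to\bT(\F_p)$ has kernel of order at most $[\bN(\F_p):Y^+]\leq2^{N-1}$. A connected group of dimension $m$ has between $(p-1)^m$ and $(p+1)^m$ points over $\F_p$. So $|Y|=O(|A|\,p^{\dim\bN})$, and
\[ [\bG(\F_p):Y]\,|A|\gg p^{\dim\bG-\dim\bN}=p^{\codim\bH+z}. \]

Since $\bN$ is generated by unipotent subgroups, $z=\dim\bT$ is also the dimension of a maximal torus of the radical of $\bH$. Put $s=\codim\bH-Rz$. Then $s\geq0$ by Lemma \ref{lem:codim}, and $2s\in\Z$ because $2R$ is the Coxeter number. This proves \eqref{eq:local}.

Suppose that $s=0$. Over $\overline{\F}_p$ the group $\bN$ is then a product of copies of $G$ and of unipotent radicals of Borel subgroups. It is defined over $\F_p$, and Frobenius permutes transitively the factors belonging to each place $v$. So $\bN(\F_p)$ is a product over $v\mid p$ of groups, each equal to $G(k_v)$ or to the unipotent radical of a Borel subgroup. All of these are generated by elements of order $p$, because $G$ is simply connected. Hence $Y^+=\bN(\F_p)$. The last assertion follows because $Y$ normalizes $Y^+$.
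\end{proof}

We also need to recover a subgroup of a product from its image modulo the groups $Y^+$. For a subgroup $Y_p$ of $K_p/K_p(n)$, where $p\mid n$, we let $Y_p^+$ be the subgroup generated by the elements of $p$-power order.

\begin{lem}\label{lem:goursat}
Let $P$ be a set of primes outside $S$ that divide $n$, and fix subgroups $Y_p\leq K_p/K_p(n)$ for $p\in P$. Put $Y=\prod_pY_p$ and $Q=\prod_pY_p/Y_p^+$. Then at most $|Y|^{3D}$ subgroups of $Y$ project onto every $Y_p$ and have a given image in $Q$.
\end{lem}

\begin{proof}
By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, a subgroup of $\GL_N(\F_p)$ has a series of normal subgroups whose successive quotients are, from the top: a group of bounded order, a product of simple groups of Lie type in characteristic $p$, an abelian group of order prime to $p$, and a $p$-group. For $p\notin S$ this has two consequences. First, every solvable quotient of $Y_p^+$ is a $p$-group. Second, every nonabelian composition factor of $Y_p^+$ is of Lie type in characteristic $p$. Such a simple group is not a composition factor of any subgroup of $Y_{p'}$ with $p'\neq p$, since $p$ is large \cite[Theorem 2.2.10]{GLS}.

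We pass from $Q$ to $Y$ by replacing one factor $Y_p/Y_p^+$ at a time with $Y_p$. At the step for $p$, let $Y'$ be the product of the other factors. We are given a subgroup $H^\flat\leq Y_p/Y_p^+\times Y'$, and we count the subgroups $H^\sharp\leq Y_p\times Y'$ which map onto $H^\flat$ and project onto $Y_p$. Put
\[ I^\flat=H^\flat\cap Y',\qquad I^\sharp=H^\sharp\cap Y'. \]
By Goursat's lemma, $I^\flat/I^\sharp$ is a quotient of $Y_p^+$. It is also a section of $Y'$, so it is solvable, and therefore a $p$-group. As $p>N$, the Sylow $p$-subgroups of $Y'$ are abelian. Thus $I^\flat/I^\sharp$ is an abelian $p$-group of rank at most $D$. It is cut out by $D$ characters of $I^\flat$ of $p$-power order, so there are at most $|Y|_p^D$ choices for $I^\sharp$, where $|Y|_p$ is the $p$-part of $|Y|$.

The projection of $H^\sharp$ to $Y'$ is known. So $H^\sharp$ is determined by $I^\sharp$, by $H^\sharp\cap Y_p$, and by the isomorphism between the two quotients in Goursat's lemma. Each of the last two can be chosen in at most $|Y_p|^D$ ways. Now multiply over $p\in P$.
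\end{proof}

\section{The shape of a typical subgroup}

We now prove that a typical open subgroup of $K$ is of Borel type at many places and has an asymmetric torus part.

\begin{thm}\label{thm:typical}
There are constants $\beta,\delta>0$ with the following property. For large $x$, all but $\exp((\gamma-\delta)\Lambda)$ of the open subgroups $H\leq K$ of index at most $x$ are of Borel type at a set $V$, for some choice of $B_V$, with
\[ |V|\geq\beta\lambda\qquad\text{and}\qquad|\Stab_{W_V}A_V(H)|\leq|W|\,2^{\beta\lambda/2}. \]
\end{thm}

The proof has three steps.
\begin{enumerate}
\item We show that few primes of the level fail to have Borel type.
\item We show that $H$ is then almost determined by its torus part, and that $V$ is large.
\item We show that a large stabilizer splits the torus part into two pieces, and that there are few subgroups of this kind.
\end{enumerate}

\subsection*{Bad primes (1)}

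Call a prime $p\notin S$ \defi{good} for $H$ if there are a set $V_p$ of places over $p$, possibly empty, and Iwahori subgroups $B_v$ such that
\[ U_{V_p}\times\prod_{v\notin V_p}K_v\ \leq\ H\cap K_p\ \leq\ B_{V_p}\times\prod_{v\notin V_p}K_v. \]
Call the other primes outside $S$ \defi{bad}. They divide the level of $H$. Let $b(H)$ be their product.

\begin{prop}\label{prop:bad}
Let $0<\eta<1$. The number of open subgroups $H\leq K$ with $[K:H]\leq x$ and $b(H)\geq x^\eta$ is at most $\exp\bigl((\gamma(1-\eta/2)^2+o(1))\Lambda\bigr)$.
\end{prop}

\begin{proof}
By (F1) we may fix $n\leq x^C$ with $K(n)\leq H$, at negligible cost. By (F2), $H$ is generated by its intersection with $\prod_{p\notin S}K_p$ and $D$ further elements, which matter only modulo $K(n)$. This intersection has index at most $x$ and the same bad primes as $H$. So we may replace $H$ by it, and regard $H$ as a subgroup of
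\[ \overline K=\prod_{p\in P}K_p/K_p(n), \]
where $P$ is the set of prime factors of $n$ outside $S$. We have $|P|=O(\lambda)$ and $|\overline K|=x^{O(1)}$.

By (F2) there are at most $|\overline K|^D$ choices for the projections $Y_p$ of $H$ to the factors, and we fix them as well. Let $\overline Y_p$ be the image of $Y_p$ in $\bG(\F_p)$, so that $Q_p=Y_p/Y_p^+=\overline Y_p/\overline Y_p^+$. Proposition \ref{prop:local}, applied to $\overline Y_p$, gives $A_p$, $\bT_p$, $z_p$ and $s_p$. Put
\[ Q=\prod_pQ_p,\qquad\calA=\prod_pA_p,\qquad T=\prod_p\bT_p(\F_p), \]
and let $f:\calA\to T$ be the product map. Let $\overline H$ be the image of $H$ in $Q$ and let $A=\overline H\cap\calA$.

The group $\calA$ has rank $O(\lambda)$, and both $|\ker f|$ and $[Q:\calA]$ are at most $J^{|P|}$. By Lemma \ref{lem:lift}, the group $f(A)$ determines $A$, and then $\overline H$, up to a negligible number of choices. By Lemma \ref{lem:goursat}, $\overline H$ determines $H$ up to a negligible number of choices. It remains to count the groups $f(A)$.

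Let $L_p$ and $L_p^+$ be the full preimages of $\overline Y_p$ and $\overline Y_p^+$ in $K_p/K_p(n)$, and let $L$ and $L^+$ be their products. Then
\begin{equation}\label{eq:index}
x\geq[\overline K:H]=[\overline K:L]\,[Q:\overline H]\,[L^+:H\cap L^+].
\end{equation}

We claim that if $p$ is bad, then $s_p\geq1/2$ or $p$ divides $[L^+:H\cap L^+]$. Suppose that $p$ does not divide this index. Then $H\cap L^+$ contains a Sylow $p$-subgroup of $L^+$, and therefore one of the normal subgroup $L_p^+$. In particular $H$ contains $K_p(p)/K_p(n)$, so $Y_p=L_p$, and $H\cap L_p^+$ is normal in $L_p$. Since $L_p^+$ is generated by its Sylow $p$-subgroups, we get $L_p^+\leq H$. If also $s_p=0$, then $p$ is good by Proposition \ref{prop:local}. This proves the claim.

Now use \eqref{eq:local}, the claim, and the inequality $[Q:\overline H]\geq|\calA|/|A|$ in \eqref{eq:index}. We obtain
\[ x\geq J^{-|P|}\,b(H)^{1/2}\,\frac{\prod_pp^{(R+1)z_p}}{|A|}\geq x^{\eta/2-o(1)}\,\frac{|T|^{R+1}}{|f(A)|}. \]
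Thus $|T|^R[T:f(A)]\leq x^{1-\eta/2+o(1)}$, and Corollary \ref{cor:tori} completes the proof.
\end{proof}

\subsection*{Reduction to the torus part (2)}

Let $V=V(H)$ be the union of the sets $V_p$ over the good primes of $H$. For $v\in V$ we have $U_v\leq H\cap K_v\leq B_v$. The projection of $H$ to $K_v$ normalizes $H\cap K_v$, hence normalizes $U_v$, and hence lies in $B_v$. So $H$ is of Borel type at $V$.

Suppose that $[K:H]\leq x$, and write $A=A_V(H)$. Then
\begin{equation}\label{eq:cost}
[K_V:B_V]\,[T_V:A]=[K_V:H\cap K_V]\leq x.
\end{equation}
By \eqref{eq:sizes}, it follows that $\prod_{v\in V}q_v\leq x$, that $|V|=O(\lambda)$, and that there are $x^{O(1)}$ possibilities for $V$ and $B_V$. It also follows that
\begin{equation}\label{eq:cost2}
|T_V|\leq x^2\qquad\text{and}\qquad|T_V|^{R+1}/|A|\leq x^{1+o(1)}.
\end{equation}

\begin{lem}\label{lem:fiber}
There is a constant $C_1\geq1$, independent of $\eta$, with the following property. At most $\exp((C_1\eta+o(1))\Lambda)$ subgroups $H$ with $[K:H]\leq x$ and $b(H)<x^\eta$ have given $V$, $B_V$ and $A$.
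\end{lem}

\begin{proof}
Fix $b(H)$ and an $n$ as in (F1), at negligible cost. The intersection of $H$ with the product of the $K_p$ over the good primes is then known. The quotient of $H$ by this intersection embeds in the product of $K_S$ and the $K_p$ for bad $p$. There are at most $(\eta+o(1))\lambda$ bad primes, so by (F2) the quotient is generated by $(D\eta+o(1))\lambda$ elements. Each of these can be lifted to $K/K(n)$, a group of order $x^{O(1)}$.
\end{proof}

Put $\beta=\gamma/(4l)$. The group $T_V$ has rank at most $l|V|$. So if $|V|<\beta\lambda$, then by \eqref{eq:cost2} the number of possibilities for $A$ is at most
\begin{equation}\label{eq:smallV}
|T_V|^{l|V|}\leq\exp(\gamma\Lambda/2).
\end{equation}

\subsection*{Symmetries of the torus part (3)}

Suppose now that $|V|\geq\beta\lambda$. Put $\mu=|W|$ and $\epsilon=\beta/(\mu+1)^2$. For $w\in W_V$, let $\supp w$ be the set of $v$ with $w_v\neq1$. Call $w$ \defi{balanced} if
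\[ \epsilon\lambda\leq|\supp w|\leq|V|-\epsilon\lambda. \]

\begin{lem}\label{lem:balanced}
A subgroup $\calS\leq W_V$ with no balanced element has order at most $\mu\,2^{\beta\lambda/2}$.
\end{lem}

\begin{proof}
Let $\calS_0$ be the set of $w\in\calS$ with $|\supp w|<\epsilon\lambda$. A product of two such elements has support of size less than $2\epsilon\lambda\leq|V|-\epsilon\lambda$. It is not balanced, so it lies in $\calS_0$. Thus $\calS_0$ is a subgroup.

Among any $\mu+1$ elements of $\calS$, two agree at each given place. So some two of them agree at $|V|/(\mu+1)^2\geq\epsilon\lambda$ places or more, and their quotient lies in $\calS_0$. Hence $[\calS:\calS_0]\leq\mu$.

Finally, a place in the support of some element of $\calS_0$ is in the support of at least half of them. By averaging, there are fewer than $2\epsilon\lambda$ such places. Therefore $|\calS_0|\leq\mu^{2\epsilon\lambda}\leq2^{\beta\lambda/2}$.
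\end{proof}

Put $\tau=\epsilon/(2d)$, and note that $0<\tau<1/2$.

\begin{prop}\label{prop:split}
Fix $V$ and $B_V$. The number of subgroups $A\leq T_V$ which satisfy \eqref{eq:cost} and are preserved by a balanced element of $W_V$ is at most $\exp((\gamma(1-\tau)+o(1))\Lambda)$.
\end{prop}

\begin{proof}
There are at most $\mu^{|V|}$ balanced elements, so we may fix one, say $w$. By restriction of scalars, $T_V=\prod_p\bT_p(\F_p)$ for tori $\bT_p$ over $\F_p$ of dimension at most $dl$, and $w$ acts on each $\bT_p$. Write these groups additively and put
\[ \nu=1+w+\dots+w^{\mu-1}. \]
Then $\nu^2=\mu\nu$. So $\bT_p$ is isogenous to the product of its subtori $\bT_p'=\nu\bT_p$ and $\bT_p''=(\mu-\nu)\bT_p$. Let
\[ T'=\prod_p\bT_p'(\F_p),\qquad T''=\prod_p\bT_p''(\F_p). \]
Isogenous tori have the same number of points, so $|T'||T''|=|T_V|$.

If $w_v=1$ for some $v\in V$ over $p$, then $\bT_p'$ is nontrivial. If $w_v\neq1$ for some such $v$, then $\bT_p''$ is nontrivial. As $w$ is balanced, each of these happens for at least $\epsilon\lambda/d$ primes. Hence, for large $x$,
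\[ |T'|,\ |T''|\geq\lceil\epsilon\lambda/d\rceil!\geq x^\tau. \]

Let $A$ be preserved by $w$, and put $A'=\nu A\leq T'$ and $A''=(\mu-\nu)A\leq T''$. Then
\[ \mu A\leq A'+A''\leq A. \]
So $A/(A'+A'')$ lies in the $\mu$-torsion of $T_V/(A'+A'')$, a group of order at most $\mu^{l|V|}=\exp(O(\lambda))$. Therefore $A'$ and $A''$ determine $A$ up to a negligible number of choices, and $|A|\leq x^{o(1)}|A'||A''|$.

Fix the orders of $A'$ and $A''$, again at negligible cost, and put
\[ y'=|T'|^R[T':A'],\qquad y''=|T''|^R[T'':A'']. \]
Then $y',y''\geq x^\tau$, and $y'y''\leq x^{1+o(1)}$ by \eqref{eq:cost2}. It follows that
\[ (\log y')^2+(\log y'')^2\leq\bigl(1-2\tau(1-\tau)+o(1)\bigr)(\log x)^2\leq(1-\tau+o(1))(\log x)^2. \]
Both $\log\log y'$ and $\log\log y''$ are asymptotic to $\log\log x$. The proposition now follows by applying Corollary \ref{cor:tori} to $T'$ and to $T''$ separately.
\end{proof}

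\begin{proof}[Proof of Theorem \ref{thm:typical}]
Take $\eta=\gamma\tau/(2C_1)$. The subgroups with $b(H)\geq x^\eta$ are counted by Proposition \ref{prop:bad}.

Suppose that $b(H)<x^\eta$ and that the conclusion fails for $V=V(H)$. By Lemma \ref{lem:balanced}, either $|V|<\beta\lambda$ or $A_V(H)$ is preserved by a balanced element. By \eqref{eq:smallV}, Proposition \ref{prop:split} and Lemma \ref{lem:fiber}, the number of such $H$ is at most
\[ \exp\bigl((\gamma(1-\tau)+C_1\eta+o(1))\Lambda\bigr)=\exp\bigl((\gamma(1-\tau/2)+o(1))\Lambda\bigr). \]
Both exponents are strictly smaller than $\gamma$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $H\geq Z(F)$ have index at most $x$ and satisfy the conclusion of Theorem \ref{thm:typical}. By Corollary \ref{cor:family}, $M_H$ lies in an isospectral family in $\calC(x)$ with at least $2^{\beta\lambda/2}/(k|W|)$ members. For large $x$ this exceeds $\exp(\kappa\lambda)=x^{\kappa/\log\log x}$, with $\kappa=\beta/4$. The remaining subgroups give at most $\exp((\gamma-\delta)\Lambda)$ isometry classes.
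\end{proof}

\section{The number of covers}

To deduce Theorem A we need a lower bound for $|\calC(x)|$. We use the subgroups constructed in \cite{GLP,LN}, and Lemma \ref{lem:iso} allows us to count them up to isometry.

\subsection*{Split primes}

Let $\pi_E(y;m)$ be the number of primes $p\leq y$ which split completely in $E$ and satisfy $p\equiv1\pmod m$. Under (H), for each $\vartheta<1/2$ we have
\begin{equation}\label{eq:BV}
\sum_{\substack{m\leq y^\vartheta\\E\cap\Q(\zeta_m)=\Q}}\left|\pi_E(y;m)-\frac{\pi(y)}{[E:\Q]\varphi(m)}\right|\ll\frac{y}{(\log y)^3}.
\end{equation}
In the first case of (H) this is the theorem of Murty and Murty \cite{MM}. In the second it follows from the effective Chebotarev theorem \cite{LO}. Since $0<\rho<1/2$, we deduce that for all large $y$ there is a prime $m$ with
\begin{equation}\label{eq:m}
y^\rho\leq m\leq2y^\rho\qquad\text{and}\qquad\pi_E(y;m)\gg y^{1-\rho}/\log y.
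\end{equation}

\begin{prop}\label{prop:lower}
Under \textup{(H)} we have $|\calC(x)|\geq\exp((\gamma-o(1))\Lambda)$.
\end{prop}

\begin{proof}
Fix a small $\sigma>0$ and put
\[ y=(\log x)^{(1+\sigma)/(1-\rho)},\qquad t=\left\lfloor\frac{(1-\sigma)\log x}{l(R+\rho^2)\log y}\right\rfloor,\qquad a=\lfloor\rho lt\rfloor. \]
Choose $m$ as in \eqref{eq:m}. For large $x$ there are at least $t$ primes outside $S$ counted by $\pi_E(y;m)$. Let $V$ consist of one place over each of $t$ such primes, and fix $B_V$. At these places $G$ is split and $k_v=\F_p$, so $T_V$ has a quotient isomorphic to $\F_m^{lt}$.

This vector space has at least $m^{a(lt-a)}$ subspaces of codimension $a$. Let $H$ be the preimage of one of them in $B_V\times K^V$. Then $H$ contains $Z(F)$, because the prime $m$ is large. By \eqref{eq:sizes},
\[ [K:H]\leq\bigl(|W|y^{Rl}\bigr)^t(2y^\rho)^{\rho lt}\leq x^{1-\sigma+o(1)}\leq x. \]
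Different subspaces give different torus parts. By Lemma \ref{lem:iso}, we obtain at least $m^{a(lt-a)}/(k|W|^t)$ nonisometric covers. The logarithm of this number is
\[ (1+o(1))\,\rho^2(1-\rho)(lt)^2\log y=(1+o(1))\,\frac{(1-\sigma)^2}{1+\sigma}\cdot\frac{\rho^2(1-\rho)^2}{(R+\rho^2)^2}\,\Lambda. \]
The relation $\rho^2+2R\rho=R$ gives $R+\rho^2=2R(1-\rho)$, so the last fraction equals $\gamma$. Now let $\sigma\to0$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem A]
By Theorem C and Proposition \ref{prop:lower}, the proportion of exceptional manifolds in $\calC(x)$ is at most $\exp(-\delta\Lambda/2)$ for large $x$. Since $\exp(\Lambda)=x^{\log x/\log\log x}$, the theorem follows after decreasing $\kappa$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem B]
The group $\Spin(f)$ is absolutely almost simple and not of type $A_1$ when $f$ has at least $5$ variables. It is anisotropic over $F$, since $f$ is definite at one place, so $M$ is closed. It becomes an inner form over an extension of $F$ of degree at most $2$. Hence $\Gal(E/\Q)$ is a subgroup of the dihedral group of order $8$, and (H) holds. For $\SL_m$ over $\Q$ we have $E=\Q$. This proves (a), and proves (b) for congruence covers.

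In (b) the congruence kernel is trivial, by Bass, Milnor, and Serre \cite{BMS} for $\SL_m$ and by Kneser \cite{Kneser} for the spin groups (see also \cite{PR}). So every finite cover of $M$ is a congruence cover.
\end{proof}

\end{document}
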